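# Approximate Matching for B-Processes: Sharp Bounds and Generic Nonexistence of the Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a stationary ergodic source, the probability of a string $X_1^n$ and the time until it recurs both have an exponent, the entropy rate. We study the corresponding statement when matches are allowed distortion $D>0$. It is known to hold under mixing conditions of $\psi$-type. We show that it is false in general, and we find the exact range of the failure for stationary codings of i.i.d. processes (B-processes). For every B-process, the exponents of the matching probability, the recurrence time and the waiting time lie asymptotically between the rate-distortion function $R(P,D)$ and its output-constrained version $R^=(P,D)$. For a generic B-process, these two numbers are the almost sure lower and upper limits, at every $D>0$. Under Hamming distortion they differ at every nontrivial distortion level. The exponent of the matching probability can also fail to exist for a source that is $\phi$-mixing at a geometric rate.

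## I. Introduction

Let $X=(X_t)_{t\in\mathbb Z}$ be a stationary ergodic source on a finite alphabet, with distribution $P$ and entropy rate $h$. Write $P_n$ for the distribution of $X_1^n$, and $N_n$ for the distance back to the last occurrence of $X_1^n$ in the past. The Shannon–McMillan–Breiman theorem and the recurrence theorem of Wyner and Ziv [20] and Ornstein and Weiss [13] state that

$$-\frac1n\log P_n(X_1^n)\to h\qquad\text{and}\qquad\frac1n\log N_n\to h\qquad\text{a.s.}\tag{1}$$

The second limit explains why Lempel–Ziv compression works: a pointer to the earlier occurrence costs about $nh$ nats.

Lossy versions of the algorithm point to an earlier string that is only within distortion $D$ of $X_1^n$. Their analysis calls for a version of (1) in which the string is replaced by a distortion ball. Steinberg and Gutman [19] bounded the rate of such a scheme by $R(P,D/2)$, for a large class of sources and distortion measures. Łuczak and Szpankowski [10] and Yang and Kieffer [21] identified the exponent for memoryless, Markov and certain other mixing sources, and found that it can exceed $R(P,D)$. The limit theorem for the probability of the ball is now called the generalized asymptotic equipartition property (AEP). It was developed further in [3]–[5], [7].

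These limit theorems require independence, or a mixing condition that controls ratios of probabilities, whereas (1) requires only ergodicity. Outside those classes much less is known. For B-processes, Shields [15] and Marton and Shields [11] placed the approximate waiting time between $e^{nR(P,D)}$ and $e^{nh}$, to first order in the exponent. To our knowledge it has remained open whether the lossy form of (1) holds for every ergodic source, or even for every B-process.

We answer this question negatively and replace the missing limit by sharp bounds. The upper bound is

$$R^=(P,D):=\inf I(X;Y),$$

where $I$ is the mutual information rate, and the infimum is over stationary pairs with distortion at most $D$ in which both $X$ and $Y$ have distribution $P$. This function is familiar from output-constrained and perfect-perception coding [2], [14]. It is at most $h$, and for metric distortions it is at most $R(P,D/2)$. We prove that the exponents of every B-process eventually lie between $R(P,D)$ and $R^=(P,D)$, and that those of a generic B-process oscillate between exactly these two values.

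Sections II and III contain the main results, Section IV treats rapidly mixing sources, and Section V contains the proofs. The main tool is a covering result, Proposition 11: a stretch of length $e^{nr}$ of a B-process, with $r>R^=(P,D)$, matches all but an exponentially small fraction of the typical strings. Its proof uses a greedy argument in the spirit of Kleitman and Winston [9]. The counterexamples insert rare long blocks into a source, a device used for divergence rates by Kieffer [8] and Shields [16].

## II. Bounds on the matching exponents

Let $S$ be a finite alphabet with at least two letters. Let $\rho:S\times S\to[0,\infty)$ satisfy $\rho(a,a)=0$, and let $\rho_{\max}$ be its maximum. Logarithms are natural. For $x,y\in S^n$ put

$$\rho_n(x,y):=\frac1n\sum_{t=1}^n\rho(x_t,y_t),\qquad B_n(x,D):=\{y:\rho_n(x,y)\le D\}.$$

We say that $y$ *matches* $x$ if $y\in B_n(x,D)$. Let $X'$ be an independent copy of $X$, and define

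$$\begin{aligned}
L_n&:=-\frac1n\log P_n\big(B_n(X_1^n,D)\big),\\
N_n&:=\inf\{j\ge n: X_{1-j}^{n-j}\text{ matches }X_1^n\},\\
W_n&:=\inf\{j\ge n: (X')_{1-j}^{n-j}\text{ matches }X_1^n\}.
\end{aligned}$$

Thus $N_n$ is the recurrence time and $W_n$ is the waiting time. We call the three sequences

$$L_n,\qquad\frac1n\log N_n,\qquad\frac1n\log W_n$$

the *matching exponents*, and write $\ell_n$ for any one of them.

A *coupling* is the distribution $\lambda$ of a jointly stationary pair $(X,Y)$ of $S$-valued processes. Its marginals are $\lambda_1$ and $\lambda_2$. Writing $h(\cdot)$ for entropy rate, put

$$I(\lambda):=h(\lambda_1)+h(\lambda_2)-h(\lambda),\qquad\rho(\lambda):=E_\lambda\,\rho(X_0,Y_0).$$

For any stationary $P$, define

$$\begin{aligned}
R(P,D)&:=\inf\{I(\lambda):\lambda_1=P,\ \rho(\lambda)\le D\},\\
R^=(P,D)&:=\inf\{I(\lambda):\lambda_1=\lambda_2=P,\ \rho(\lambda)\le D\}.
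\end{aligned}$$

For ergodic $P$, the first is the usual rate-distortion function [6]. A coupling with $\lambda_1=\lambda_2=P$ is a *self-coupling*.

Let $U=(U_t)_{t\in\mathbb Z}$ be i.i.d. and uniform on $[0,1]$, and let $\sigma$ be the shift. A *code* is a measurable map $f:[0,1]^{\mathbb Z}\to S$. It defines the process $X_t=f(\sigma^tU)$, whose distribution we denote by $P^f$. The processes obtained in this way are the *B-processes*. They include all mixing finite-state Markov and hidden Markov sources [12], [17].

**Theorem 1.** *If $X$ is a B-process and $D>0$, then each matching exponent satisfies*

$$R(P,D)\le\liminf_{n\to\infty}\ell_n\le\limsup_{n\to\infty}\ell_n\le R^=(P,D)\qquad\text{a.s.}$$

The lower bound holds for every ergodic source and is essentially known; compare [15], [18]. The new assertion is the upper bound. It implies that the limits exist whenever $R(P,D)=R^=(P,D)$.

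The diagonal coupling gives $R^=(P,D)\le h$. If $\rho$ is a metric, take two conditionally independent copies of the source given an optimal reproduction at distortion $D/2$. The triangle and data processing inequalities then give $R^=(P,D)\le R(P,D/2)$.

## III. Failure of the limit

Let $\mathcal F$ be the set of codes, identified when they agree almost everywhere, with the metric

$$\operatorname{dist}(f,g):=\Pr\{f(U)\ne g(U)\}.$$

This is a complete metric space. A property is *generic* if it holds on a countable intersection of dense open subsets of $\mathcal F$. Such an intersection is dense by Baire's theorem.

**Theorem 2.** *For a generic code $f$ and every $D>0$, each matching exponent of $P^f$ satisfies*

$$\liminf_{n\to\infty}\ell_n=R(P^f,D),\qquad\limsup_{n\to\infty}\ell_n=R^=(P^f,D)\qquad\text{a.s.}$$

Neither bound in Theorem 1 can therefore be improved. For Hamming distortion we can say exactly when the two differ. Put

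$$D_{\rm ave}(P):=1-\sum_{a\in S}P_1(a)^2,$$

the distortion between independent copies of the source.

**Theorem 3.** *Let $\rho$ be Hamming distortion. For a generic code $f$,*

$$R(P^f,D)<R^=(P^f,D)\qquad\text{for all }0<D<D_{\rm ave}(P^f).$$

*Consequently, for a generic code and $D>0$, each matching exponent converges a.s. if $D\ge D_{\rm ave}(P^f)$, and a.s. fails to converge otherwise.*

As an illustration, take the memoryless Bernoulli$(0.2)$ source and $D=0.1$. In bits,

$$R(P,D)\approx0.253,\qquad R^=(P,D)\approx0.290,\qquad R(P,D/2)\approx0.436.$$

Changing an arbitrarily small fraction of the letters, by a stationary rule, produces a source whose exponents oscillate between values arbitrarily close to the first two numbers. Theorem 1 shows that no sufficiently small change within the class of B-processes brings them near the third.

## IV. Extension to rapidly mixing sources

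Theorem 3 says nothing about mixing rates, so one might still hope for a limit when mixing is fast. Recall that the $\phi$-mixing coefficient $\phi(n)$ is the supremum of $|\Pr(B\mid A)-\Pr(B)|$ over events $A$ of positive probability determined by $X_{-\infty}^0$ and events $B$ determined by $X_n^\infty$.

**Theorem 4.** *Let $S=\{0,1\}$, let $\rho$ be Hamming distortion, and let $0<D<1/2$. There are a stationary process and a constant $c>0$ such that $\phi(n)\le(1-c)^n$ for all $n\ge1$, and*

$$\liminf_{n\to\infty}L_n<\limsup_{n\to\infty}L_n\qquad\text{a.s.}$$

Thus the $\psi$-type hypotheses in the known generalized AEP cannot be replaced by $\phi$-mixing, even at a geometric rate. The example is a noisy function of a Doeblin chain with rare long excursions. Chains of this kind were used by Baxter, Jain and Varadhan [1] to show that a large deviation principle can fail.

## V. Proofs

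We use the following standard facts [12], [17].

- Entropy rate is affine, and upper semicontinuous under weak convergence. The same holds for the conditional entropy rate
$$h(X|Y):=h(\lambda)-h(\lambda_2)=\inf_n\frac1nH(X_1^n|Y_1^n)=H(X_1|X_{-\infty}^0,Y).$$
- The distance $\bar d(P,P')$ is the minimum of $\lambda\{X_0\ne Y_0\}$ over couplings of $P$ and $P'$. In particular $\bar d(P^f,P^g)\le\operatorname{dist}(f,g)$.
- A B-process is mixing and has a trivial past tail field.
- A B-process $P$ is *finitely determined*: for every $\eta>0$ there are $m$ and $\gamma>0$ such that every stationary ergodic $P'$ with $\|P'_m-P_m\|_1<\gamma$ and $|h(P')-h(P)|<\gamma$ has $\bar d(P,P')<\eta$.

The *concatenation* of a random word $\xi$ of length $n$ is obtained by stringing together independent copies of $\xi$ and shifting by a uniform random phase. It is stationary and ergodic. On a finite alphabet its entropy rate is $H(\xi)/n$.

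### A. Properties of $R$ and $R^=$

**Lemma 5.** *The infima defining $R$ and $R^=$ are attained. Both functions are convex and nonincreasing in $D\ge0$, and bounded by $\log|S|$. For $D>0$ they are jointly continuous in $(P,D)$, with respect to $\bar d$. The entropy rate is also $\bar d$-continuous.*

*Proof.* With the first marginal fixed, $I(\lambda)=h(P)-h(X|Y)$ is affine and lower semicontinuous. This gives attainment and convexity. The diagonal coupling gives the bound. Hence both functions are Lipschitz on $[D,\infty)$, with constant $(\log|S|)/D$.

Suppose $\bar d(P,P')\le\delta$. Glue an optimal coupling of $P$ and $P'$ to the first coordinate of $\lambda$, or to both coordinates in the case of $R^=$. This produces a coupling for $P'$ whose distortion differs from $\rho(\lambda)$ by at most $2\rho_{\max}\delta$. By Fano's inequality, all the entropy rates change by an amount that tends to zero with $\delta$, uniformly in $\lambda$. Exchanging $P$ and $P'$ completes the proof. ∎

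**Lemma 6.** *If $\lambda_1$ is a B-process and $I(\lambda)=0$, then $X_0$ is independent of $Y$.*

*Proof.* For every $k$,

$$H(X_1^k|X_{-\infty}^0,Y)=k\,h(X|Y)=k\,h(\lambda_1)=H(X_1^k|X_{-\infty}^0).$$

By stationarity, $\Pr\{X_0=a\mid X_{-\infty}^{-k},Y\}=\Pr\{X_0=a\mid X_{-\infty}^{-k}\}$. The right side converges in $L^1$ to $\Pr\{X_0=a\}$, since the tail field is trivial. Take conditional expectations given $Y$. ∎

**Lemma 7.** *If $P$ is a B-process, $D>0$ and $r>R^=(P,D)$, then there is an ergodic self-coupling $\lambda$ with $\rho(\lambda)<D$ and $I(\lambda)<r$.*

*Proof.* By continuity there is a self-coupling $\lambda^0$, not necessarily ergodic, satisfying both strict inequalities. Write $P=P^f$. Given $(X,Y)\sim\lambda^0$, draw $U$ and $V$ independently from the conditional distributions of the i.i.d. input given the outputs $X$ and $Y$, respectively. Then $(U,V)$ is stationary, and each coordinate is an i.i.d. uniform sequence.

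Let $(U',V')$ be the concatenation of $(U_1^K,V_1^K)$. It is ergodic, and $U'$ and $V'$ are again i.i.d. uniform. Applying $f$ to both gives an ergodic self-coupling $\lambda^K$.

Choose a code $g$ that depends only on the coordinates in $[-j,j]$, with $\operatorname{dist}(f,g)\le\eta$. Let $\mu$ and $\mu^K$ be the couplings obtained by applying $g$ to $(U,V)$ and to $(U',V')$. Given the phase, the middle $K-2j$ output pairs of different blocks are independent, and each such group has the distribution of a block of $\mu$. Therefore

$$h(\mu^K)\ge(1-2j/K)\,h(\mu),\qquad|\rho(\mu^K)-\rho(\mu)|\le2j\rho_{\max}/K.$$

The couplings $\mu$ and $\mu^K$ are within $2\eta$ of $\lambda^0$ and $\lambda^K$, respectively, in $\bar d$ on the pair alphabet. Take $\eta$ small and then $K$ large. ∎

### B. Counting and the lower bound

In this subsection $P$ is ergodic and $h=h(P)$. Let $T_n(k,\delta)$ be the set of words in $S^n$ whose empirical distribution of overlapping $k$-blocks is within $\delta$ of $P_k$ in $\ell^1$. Put $T_n^k:=T_n(k,1/k)$. For fixed $k$, the ergodic theorem gives $X_1^n\in T_n^k$ eventually a.s.

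**Lemma 8.** *Let $\epsilon>0$. For every sufficiently large $k$, the following hold for all large $n$.*

*(a) $|T_n^k|\le e^{n(h+\epsilon)}$.*

*(b) Every $y\in S^n$ matches at most $e^{n(h-R(P,D)+\epsilon)}$ words of $T_n^k$.*

*(c) Every $y\in T_n^k$ matches at most $e^{n(h-R^=(P,D)+\epsilon)}$ words of $T_n^k$.*

*Proof.* Suppose (c) fails for infinitely many $k$. For each of them choose $n\ge k^2$ and a word $y$ that violates it. Let $\xi$ be uniform on the words of $T_n^k$ that $y$ matches, and let $\lambda^k$ be the concatenation of $(\xi,y)$.

Both marginals of $\lambda^k$ converge weakly to $P$, and $\rho(\lambda^k)\le D$. Its conditional entropy rate is $H(\xi)/n>h-R^=(P,D)+\epsilon$. By upper semicontinuity, a weak limit point is a self-coupling with $\rho(\lambda)\le D$ and $I(\lambda)\le R^=(P,D)-\epsilon$. This is impossible.

The same argument without the second marginal constraint proves (b). For (a), take $\xi$ uniform on $T_n^k$ and use upper semicontinuity of entropy rate. ∎

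The chain rule and the ergodic theorem give

$$-\frac1n\log P(X_1^n\mid X_{-\infty}^0)\to h\qquad\text{a.s.}\tag{2}$$

This has the following consequence. Let $\delta>0$, and let $\mathcal A_n\subset S^n$ be random sets determined by $(X_{-\infty}^0,X')$. Then

$$|\mathcal A_n|\le e^{n(h-\delta)}\text{ eventually a.s.}\quad\Longrightarrow\quad X_1^n\notin\mathcal A_n\text{ eventually a.s.}\tag{3}$$

Indeed, the event that $|\mathcal A_n|\le e^{n(h-\delta)}$, $X_1^n\in\mathcal A_n$ and $P(X_1^n\mid X_{-\infty}^0)\le e^{-n(h-\delta/2)}$ has probability at most $e^{-n\delta/2}$. Now use Borel–Cantelli and (2).

**Lemma 9.** *Let $T_n\subset S^n$ be deterministic sets with $X_1^n\in T_n$ eventually a.s. Suppose that, for large $n$, each $y$ with $P_n(y)>0$ matches at most $e^{nc}$ words of $T_n$. Then each matching exponent satisfies $\liminf_n\ell_n\ge h-c$ a.s.*

*Proof.* Fix $r<h-c$. The windows of $X$ with $n\le j\le e^{nr}$ together match at most $e^{n(r+c)}$ words of $T_n$, and the same is true of $X'$. So (3) gives $N_n,W_n>e^{nr}$ eventually a.s. Also,

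$$\big|\{x\in T_n:P_n(B_n(x,D))\ge e^{-nr}\}\big|\le e^{nr}\sum_{x\in T_n}P_n(B_n(x,D))\le e^{n(r+c)}.$$

Another application of (3) gives $L_n>r$ eventually a.s. ∎

Lemmas 8(b) and 9 prove the lower bound in Theorem 1.

### C. A covering result and the upper bound

Here $P$ is a B-process and $h=h(P)$. We first show that any two large sets of typical words have many matching pairs.

**Lemma 10.** *Let $\lambda$ be an ergodic self-coupling with $\rho(\lambda)<D$, and let $\epsilon>0$. There is $\delta>0$ such that, for every sufficiently large $k$ and all large $n$, the following holds. If $\mathcal A,\mathcal B\subset T_n^k$ each have at least $e^{n(h-\delta)}$ elements, then*

$$\big|\{(x,y)\in\mathcal A\times\mathcal B:y\text{ matches }x\}\big|\ge e^{n(h(\lambda)-2\epsilon)}.$$

*Proof.* Choose $0<\eta<1/64$ so small that $\rho(\lambda)+2\rho_{\max}\sqrt\eta<D$, and that Hamming balls of radius $n\sqrt\eta$ in $S^n$ have at most $e^{n\epsilon/3}$ elements. Take $m$ and $\gamma$ from the finitely determined property for this $\eta$, and set $\delta=\gamma/2$.

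Let $P'$ be the concatenation of a uniform word from $\mathcal A$. For large $k$ and $n$, its $m$-block distribution is within $\gamma$ of $P_m$. Its entropy rate is within $\gamma$ of $h$, by the size assumption and Lemma 8(a). Thus $\bar d(P,P')<\eta$.

Extend an optimal coupling of $P$ and $P'$ to include the phase of the concatenation. The phase is periodic and $P$ is mixing, so the $P$-process is independent of the phase. Conditioning on the phase gives a coupling of $P_n$ with the uniform distribution on $\mathcal A$ whose expected Hamming distance is at most $n\eta$. The same applies to $\mathcal B$.

Glue these two couplings to $\lambda_n$. We obtain random words $(\xi,\zeta)\sim\lambda_n$, $\tilde\xi\in\mathcal A$ and $\tilde\zeta\in\mathcal B$. By Markov's inequality, the ergodic theorem and the Shannon–McMillan theorem, the following hold simultaneously with probability at least $1/2$ for large $n$:

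- $\xi$ and $\zeta$ are within Hamming distance $n\sqrt\eta$ of $\tilde\xi$ and $\tilde\zeta$, respectively;
- $\rho_n(\tilde\xi,\tilde\zeta)\le D$;
- $\lambda_n(\xi,\zeta)\le e^{-n(h(\lambda)-\epsilon)}$.

On this event $(\xi,\zeta)$ takes at least $\frac12e^{n(h(\lambda)-\epsilon)}$ values. Each matching pair in $\mathcal A\times\mathcal B$ accounts for at most $e^{2n\epsilon/3}$ of them. ∎

**Proposition 11.** *Let $D>0$ and $r>R^=(P,D)$. There are $k$ and $\delta>0$ with the following property. If $Z$ has distribution $P$, then eventually a.s. fewer than $e^{n(h-\delta)}$ words of $T_n^k$ are matched by none of the windows*

$$Z_{1-j}^{n-j},\qquad n\le j\le e^{nr}.$$

*Proof.* Take $\lambda$ from Lemma 7, and put $\epsilon=(r-I(\lambda))/8$. Choose $\delta$ and $k$ so that Lemmas 8(a) and 10 apply. Call a set of words *large* if it has at least $e^{n(h-\delta)}$ elements, and put

$$\theta:=e^{n(h-r+5\epsilon)}.$$

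Since $h(\lambda)=2h-r+8\epsilon$, two large subsets of $T_n^k$ have at least $e^{n(2h-r+6\epsilon)}\ge\theta|T_n^k|$ matching pairs. Hence, for every large $\mathcal A\subset T_n^k$,

$$\mathcal B(\mathcal A):=\{y\in T_n^k:y\text{ matches fewer than }\theta\text{ words of }\mathcal A\}\quad\text{is not large.}\tag{4}$$

If $\mathcal A$ is not large, define $\mathcal B(\mathcal A):=\emptyset$.

Put $M=\lfloor e^{nr}/n\rfloor-1$. Divide the windows with $n\le j<n(M+1)$ into $n$ classes according to $j$ modulo $n$. Each class consists of $M$ disjoint windows $y^1,\dots,y^M$, listed in increasing order of time. Within a class, let $\mathcal A_i$ be the set of words in $T_n^k$ matched by none of $y^1,\dots,y^i$, so that $\mathcal A_0=T_n^k$.

Call a window *regular* if it belongs to $T_n^k$ and its conditional probability given all earlier letters of $Z$ is at most $e^{-n(h-\delta/2)}$. Call $y^i$ *exceptional* if it is regular and belongs to $\mathcal B(\mathcal A_{i-1})$. That set is determined by the letters preceding $y^i$. By (4), each window is therefore exceptional with probability at most $e^{-n\delta/2}$.

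The probability that the $n$ classes together contain at least $M/4$ exceptional windows is at most $4ne^{-n\delta/2}$. By Borel–Cantelli, eventually a.s. they contain fewer than $M/4$.

By (2) and the ergodic theorem, there is $n_0$ such that the event

$$G:=\{Z_1^n\text{ is regular for every }n\ge n_0\}$$

has probability greater than $3/4$. Apply the ergodic theorem to the backward shifts of $G$. Eventually a.s., more than half of the $nM$ windows are regular. Some class then contains at least $M/2$ regular windows, of which at least $M/4$ are not exceptional.

Suppose $\mathcal A_M$ were large in that class. Then every $\mathcal A_{i-1}$ would be large, and each regular window that is not exceptional would remove at least $\theta$ words from it. This would give

$$M\theta/4\le|T_n^k|\le e^{n(h+\epsilon)}.$$

But $M\theta=(1+o(1))\,n^{-1}e^{n(h+5\epsilon)}$. So $\mathcal A_M$ is not large, and it contains all the unmatched words of $T_n^k$. ∎

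*Proof of Theorem 1.* Only the upper bound remains. Fix $r>R^=(P,D)$, and apply Proposition 11 with $Z=X$ and with $Z=X'$. In both cases the set of unmatched typical words is determined by $(X_{-\infty}^0,X')$. By (3), it eventually excludes $X_1^n$. Therefore $N_n,W_n\le e^{nr}$ eventually a.s.

For $\epsilon>0$, a union bound conditional on $X_1^n$ gives

$$\Pr\{W_n\le e^{nr},\ L_n\ge r+\epsilon\}\le e^{-n\epsilon}.$$

Borel–Cantelli yields $\limsup_nL_n\le r+\epsilon$ a.s. Let $r\downarrow R^=(P,D)$ and $\epsilon\downarrow0$. ∎

### D. Generic attainment of the bounds

Call a code *simple* if it depends on finitely many binary digits of finitely many coordinates. Simple codes are dense in $\mathcal F$. For a simple code, the sufficiently late digits of the $U_t$ form an i.i.d. uniform sequence independent of the output. We use this sequence as auxiliary randomness.

In particular, for every $K$ we can use it to divide time into blocks with lengths in $[K,2K]$, by a stationary rule independent of the output. For example, choose the block boundaries as a maximal $K$-separated set, greedily according to i.i.d. priorities.

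Fix a rational $D>0$, an integer $j\ge1$ and one of the matching exponents. Let $\mathcal O_j^-$ and $\mathcal O_j^+$ be the sets of codes $f$ for which some $n\ge j$ satisfies, respectively,

$$\Pr\{\ell_n<R(P^f,D)+1/j\}>1-2^{-j},\tag{5}$$

$$\Pr\{\ell_n>R^=(P^f,D)-1/j\}>1-2^{-j}.\tag{6}$$

Both sets are open. Indeed, if $f_i\to f$, then each finite output block converges in probability and its distribution converges. Hence $\ell_n$ converges in probability in $[0,\infty]$, for fixed $n$. The thresholds converge by Lemma 5. We show that both sets are dense.

*1) Density of $\mathcal O_j^-$.* Let $f$ be simple, with output $X$. Take $0<\beta\le2^{-j-2}$ so small that

$$\operatorname{dist}(f,g)\le\beta\quad\Longrightarrow\quad R(P^g,D)>R(P^f,D)-1/(3j).$$

By the source coding theorem [6], [18], for every large $n$ there is a codebook $\mathcal C\subset S^n$ with

$$|\mathcal C|\le e^{n(R(P^f,D)+1/(3j))}$$

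that contains a match for $X_1^n$ with probability at least $1-\beta$.

Join all the codewords into a word $w$ of length $m=n|\mathcal C|$. Place markers independently with probability $\beta/m$ at each time. Starting at each marker, overwrite $X$ with $w$; where copies overlap, the later marker takes precedence. This defines a code $g$ with $\operatorname{dist}(f,g)\le\beta$. The block $X_1^n$ is unchanged with probability at least $1-2\beta$.

An intact copy of $w$ starts at a given time with probability at least $\beta/(2m)$. So each codeword has $P^g_n$-probability at least $\beta/(2m)$.

An interval of length $2m$ contains exactly one marker, lying in its first half, with probability at least $\beta/2$. In that case it contains an intact copy of $w$. These events are independent for disjoint intervals. Thus the last $2mn$ letters of the past contain $w$, except with probability at most $(1-\beta/2)^n$. The same holds for an independent copy of the process.

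With probability at least $1-3\beta-(1-\beta/2)^n$, the chosen exponent of $P^g$ is therefore at most

$$\frac1n\log\frac{2mn}{\beta}\le R(P^f,D)+\frac1{3j}+o(1).$$

For large $n$ this gives (5) for $g$. Since $\beta$ can be arbitrarily small, $\mathcal O_j^-$ is dense.

*2) Density of $\mathcal O_j^+$.* Let $f$ be simple, and define the typical sets using $P^f$. Choose $k$ so that Lemma 8(c) holds with $\epsilon=1/(4j)$.

Divide time into blocks with lengths in $[K,2K]$, independently of the output. If a block of length $m$ does not belong to $T_m(k,1/(2k))$, replace it by a fixed word of that set. Call the resulting code $g$. By the ergodic theorem, $\operatorname{dist}(f,g)\to0$ as $K\to\infty$.

Every word of length $n$ with positive $P^g$-probability has empirical $k$-block distribution within

$$\frac1{2k}+O(k/K)+O(K/n)$$

of $P_k^f$. So for large $K$ and all large $n$, every such word lies in $T_n^k$. Lemma 8(c), together with Lemma 9 applied to $P^g$, gives

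$$\liminf_n\ell_n\ge h(P^g)-h(P^f)+R^=(P^f,D)-\frac1{4j}\qquad\text{a.s.}$$

For large $K$, Lemma 5 shows that the right side exceeds $R^=(P^g,D)-1/(2j)$. Hence $g$ satisfies (6) for large $n$.

*Proof of Theorem 2.* Intersect the sets $\mathcal O_j^\pm$ over all $j$, all rational $D>0$ and the three exponents. For $f$ in the intersection, Borel–Cantelli applied to (5) and (6) gives

$$\liminf_n\ell_n\le R(P^f,D),\qquad\limsup_n\ell_n\ge R^=(P^f,D)\qquad\text{a.s.}$$

Theorem 1 makes both inequalities equalities. The exponents are nonincreasing in $D$ and the two bounds are continuous, so the result extends to every real $D>0$. ∎

### E. The gap under Hamming distortion

In this subsection $\rho$ is Hamming distortion. Put

$$D_0(P):=1-\max_aP_1(a)\le D_{\rm ave}(P).$$

This is the least distortion of a constant reproduction.

Let $P$ be a B-process. If $D\ge D_{\rm ave}(P)$, the independent coupling gives $R(P,D)=R^=(P,D)=0$. If $D_0(P)\le D<D_{\rm ave}(P)$, then $R(P,D)=0$, whereas Lemmas 5 and 6 give $R^=(P,D)>0$.

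It remains to treat $0<D<D_0(P)$. Let $\mathcal V_j$ be the set of codes $f$ such that

$$R(P^f,D)<R^=(P^f,D)\qquad\text{for all }D\in[1/j,\ D_0(P^f)-1/j].$$

It is open by Lemma 5 and compactness. Theorem 3 will follow from Theorem 2 once we show that every $\mathcal V_j$ is dense.

Start with a simple code $f$ whose one-letter distribution is not uniform on $S$; such codes are dense. Write $P=P^f$ and $D_0=D_0(P)$. Let $a$ be a least likely letter, so that $1-P_1(a)>D_0$, and fix $b\ne a$. Let $Q$ be the i.i.d. process that outputs $b$ with probability $p$ and $a$ otherwise, where

$$0<p<\min\Big\{1-P_1(a)-D_0,\ \tfrac12e^{-1-2j\log|S|}\Big\}.\tag{7}$$

Then $Q\ne P$. Fix $0<\beta<1/(2j)$, and put

$$\tilde P:=(1-\beta)P+\beta Q,\qquad J:=[1/j,\ D_0-1/(2j)].$$

**Lemma 12.** *$R(\tilde P,D)<R^=(\tilde P,D)$ for every $D\in J$.*

*Proof.* Suppose equality holds at some $D\in J$, and let $\lambda$ attain $R^=(\tilde P,D)$. Let $-s$ be a subgradient of $R(\tilde P,\cdot)$ at $D$. Then $0\le s\le j\log|S|$, and $\lambda$ minimizes

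$$I(\lambda)+s\rho(\lambda)\tag{8}$$

among all couplings with first marginal $\tilde P$.

Since $P$ and $Q$ are distinct and ergodic, $\lambda$ is a mixture of at most four couplings, each of whose marginals is $P$ or $Q$. The functional (8) is affine. Hence each part of positive weight minimizes it among couplings with the same first marginal.

If $s=0$, every such part has $I=0$. By Lemma 6, the parts with first marginal $P$ have distortion at least $D_0$. This gives $\rho(\lambda)\ge(1-\beta)D_0>D$, a contradiction. So $s>0$.

Some part of positive weight has second marginal $Q$. If its first marginal is $P$, its distortion is at least $1-P_1(a)-p>D_0$. The best constant reproduction then has a smaller value of (8).

Suppose instead that its first marginal is $Q$. The constant reproduction $a$ has value $sp$. Put $\theta=\Pr\{X_0=Y_0=b\}$ for this part, so that its distortion is $2(p-\theta)$. If $\theta<p/2$, its value already exceeds $sp$. If $\theta\ge p/2$, then, since $Q$ is i.i.d., its information rate is at least

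$$I(X_0;Y_0)\ge\theta\log\frac{\theta}{p^2}-\theta\ge\frac p2\Big(\log\frac1{2p}-1\Big)>sp.$$

The first inequality is data processing for the event $\{X_0=Y_0=b\}$, and the last follows from (7). Every case contradicts minimality. ∎

We now approximate $\tilde P$ by B-processes. Divide time into blocks with lengths in $[K,2K]$, independently of the output of $f$. Independently for each block, with probability $\beta$, replace its letters by fresh letters from $Q$. This defines a code $g_K$ with $\operatorname{dist}(f,g_K)\le\beta$. Write $P^K$ for its output distribution. Then $P^K\to\tilde P$ weakly.

For every finite set $A$ of times, the chain rule gives $H(X_A)\ge|A|\,h(P)$. Conditioning on the blocks and on which of them are replaced therefore gives

$$h(P^K)\ge(1-\beta)h(P)+\beta h(Q)=h(\tilde P).\tag{9}$$

Let $D_K\to D\in J$. Any weak limit point of optimal self-couplings of $P^K$ at distortion $D_K$ is a self-coupling of $\tilde P$ with distortion at most $D$. By (9) and upper semicontinuity of entropy rate,

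$$\liminf_K R^=(P^K,D_K)\ge R^=(\tilde P,D).\tag{10}$$

In the other direction, take a coupling $\lambda$ with first marginal $\tilde P$, with $\rho(\lambda)<D$, and with $I(\lambda)$ arbitrarily close to $R(\tilde P,D)$. Choose $n$ so that $n^{-1}I(X_1^n;Y_1^n)$ is close to $I(\lambda)$. Apply the channel $\lambda_n(y|x)$, defined arbitrarily on null inputs, independently to the $n$-blocks of $P^K$, with a random phase.

The resulting information rate is at most $1/n$ times the information across one block. Both this block information and the distortion are continuous in $P_n^K$. Hence

$$\limsup_K R(P^K,D_K)\le R(\tilde P,D).\tag{11}$$

Lemma 12, (10), (11) and compactness of $J$ show that, for large $K$, $R(P^K,D)<R^=(P^K,D)$ throughout $J$. Since $D_0(P^K)\le D_0+\beta$, we have $g_K\in\mathcal V_j$. As $\beta$ can be arbitrarily small, $\mathcal V_j$ is dense. This proves Theorem 3. ∎

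### F. The mixing example

We use the generalized AEP for a memoryless codebook [5], [7], in the following form. Suppose $X$ is stationary and ergodic with one-letter distribution $\mu$, the distribution $\nu$ on $S$ has full support, and $D>0$. Then

$$-\frac1n\log\nu^n\big(B_n(X_1^n,D)\big)\to F(\mu,\nu)\qquad\text{a.s.},\tag{12}$$

where

$$F(\mu,\nu):=\min_W H(W\|\mu\times\nu)=\sup_{s\ge0}\Big[-sD-\sum_x\mu(x)\log\sum_y\nu(y)e^{-s\rho(x,y)}\Big].$$

Here $H(\cdot\|\cdot)$ is relative entropy, and the minimum is over distributions $W$ on $S^2$ with first marginal $\mu$ and expected distortion at most $D$. The supremum may be restricted to $s\le D^{-1}\log(1/\min_y\nu(y))$, so $F$ is continuous in $\mu$.

*Proof of Theorem 4.* Choose $D<p<1/2$. Let $\nu_0$ and $\nu_1$ be the Bernoulli distributions with parameters $p$ and $(p-D)/(1-2D)$. They are different, and both have full support. The distribution $\nu_1$ is the unique optimal reproduction distribution for the source $\nu_0$ at distortion $D$. Since $H(W\|\nu_0\times\nu)$ is the mutual information of $W$ plus $H(W_2\|\nu)$,

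$$\gamma:=F(\nu_0,\nu_0)-F(\nu_0,\nu_1)>0.$$

Put $\kappa=\max_y\nu_1(y)/\nu_0(y)$. Choose an integer $A\ge2$ with $(\log\kappa)/A<\gamma/4$. Let $n_k=2^{k^2}$, and let $0<c<1/2$ be a constant to be chosen below.

Consider a Markov chain with states $0$ and $(k,i)$, where $k\ge1$ and $1\le i\le An_k$. Its transitions are as follows.

- From $0$ it moves to $(k,1)$ with probability $c^22^{-k}$, and otherwise stays at $0$.
- From $(k,i)$ with $i<An_k$ it moves to $(k,i+1)$ with probability $1-c$, and otherwise to $0$.
- From $(k,An_k)$ it moves to $0$.

Its stationary distribution satisfies

$$\pi(k,i)=\pi(0)\,c^22^{-k}(1-c)^{i-1},\qquad\pi(0)\ge1-c.$$

Call $(k,i)$ a *special* state of level $k$ if $i>(A-1)n_k$. Run the chain in stationarity. Given its path, generate the $X_t$ independently, using $\nu_1$ at special states and $\nu_0$ elsewhere. Every state moves to $0$ with probability at least $c$, so $\phi(n)\le(1-c)^n$. The one-letter distribution $\mu$ of $X$ is within $c$ of $\nu_0$ in total variation.

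First take $n=n_k$. With probability at least $\pi(0)c^22^{-k}(1-c)^{An_k}$, the chain is special throughout $[1,n]$, and then the output has distribution $\nu_1^n$. By (12),

$$\liminf_nL_n\le F(\mu,\nu_1)+A\log\frac1{1-c}\qquad\text{a.s.}\tag{13}$$

Next take $n=kn_k$. The probability of visiting a special state of level greater than $k$ during $[1,n]$ is at most $n(1-c)^{n_{k+1}}$.

On all other paths there are at most $n_k+n/A$ special times in $[1,n]$. The excursion in progress at time $1$ contributes at most $n_k$. Every later excursion is special for at most a fraction $1/A$ of its time in the window. Hence, for every $x$,

$$P_n(B_n(x,D))\le\kappa^{n_k+n/A}\,\nu_0^n(B_n(x,D))+n(1-c)^{n_{k+1}}.$$

The first term is at least $p^n$, and $n_{k+1}/n\to\infty$, so the second term is negligible. Since $n_k/n\to0$, (12) gives

$$\limsup_nL_n\ge F(\mu,\nu_0)-\frac{\log\kappa}{A}\qquad\text{a.s.}\tag{14}$$

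As $c\to0$, the right side of (14) minus the right side of (13) tends to $\gamma-(\log\kappa)/A>0$. Any sufficiently small $c$ completes the proof. ∎

## References

[1] J. R. Baxter, N. C. Jain and S. R. S. Varadhan, "Some familiar examples for which the large deviation principle does not hold," *Comm. Pure Appl. Math.*, vol. 44, 1991.

[2] Y. Blau and T. Michaeli, "Rethinking lossy compression: The rate-distortion-perception tradeoff," in *Proc. Int. Conf. Machine Learning*, 2019.

[3] Z. Chi, "The first-order asymptotic of waiting times with distortion between stationary processes," *IEEE Trans. Inform. Theory*, vol. 47, 2001.

[4] A. Dembo and I. Kontoyiannis, "The asymptotics of waiting times between stationary processes, allowing distortion," *Ann. Appl. Probab.*, vol. 9, 1999.

[5] A. Dembo and I. Kontoyiannis, "Source coding, large deviations, and approximate pattern matching," *IEEE Trans. Inform. Theory*, vol. 48, 2002.

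[6] R. M. Gray, D. L. Neuhoff and J. K. Omura, "Process definitions of distortion-rate functions and source coding theorems," *IEEE Trans. Inform. Theory*, vol. 21, 1975.

[7] M. T. Harrison, "The generalized asymptotic equipartition property: Necessary and sufficient conditions," *IEEE Trans. Inform. Theory*, vol. 54, 2008.

[8] J. C. Kieffer, "A counterexample to Perez's generalization of the Shannon–McMillan theorem," *Ann. Probab.*, vol. 1, 1973.

[9] D. J. Kleitman and K. J. Winston, "On the number of graphs without 4-cycles," *Discrete Math.*, vol. 41, 1982.

[10] T. Łuczak and W. Szpankowski, "A suboptimal lossy data compression based on approximate pattern matching," *IEEE Trans. Inform. Theory*, vol. 43, 1997.

[11] K. Marton and P. C. Shields, "Almost-sure waiting time results for weak and very weak Bernoulli processes," *Ergodic Theory Dynam. Systems*, vol. 15, 1995.

[12] D. S. Ornstein, *Ergodic Theory, Randomness, and Dynamical Systems*. Yale University Press, 1974.

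[13] D. S. Ornstein and B. Weiss, "Entropy and data compression schemes," *IEEE Trans. Inform. Theory*, vol. 39, 1993.

[14] N. Saldi, T. Linder and S. Yüksel, "Output constrained lossy source coding with limited common randomness," *IEEE Trans. Inform. Theory*, vol. 61, 2015.

[15] P. C. Shields, "Waiting times: Positive and negative results on the Wyner–Ziv problem," *J. Theoret. Probab.*, vol. 6, 1993.

[16] P. C. Shields, "Two divergence-rate counterexamples," *J. Theoret. Probab.*, vol. 6, 1993.

[17] P. C. Shields, *The Ergodic Theory of Discrete Sample Paths*. American Mathematical Society, 1996.

[18] J. C. Kieffer, "Sample converses in source coding theory," *IEEE Trans. Inform. Theory*, vol. 37, 1991.

[19] Y. Steinberg and M. Gutman, "An algorithm for source coding subject to a fidelity criterion, based on string matching," *IEEE Trans. Inform. Theory*, vol. 39, 1993.

[20] A. D. Wyner and J. Ziv, "Some asymptotic properties of the entropy of a stationary ergodic data source with applications to data compression," *IEEE Trans. Inform. Theory*, vol. 35, 1989.

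[21] E.-H. Yang and J. C. Kieffer, "On the performance of data compression algorithms based upon string matching," *IEEE Trans. Inform. Theory*, vol. 44, 1998.
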